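\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sh}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\qc}{q_{\rm c}}
\newcommand{\pA}{p^{\rm Ab}_{\rm c}}
\newcommand{\pB}{p^{\rm aB}_{\rm c}}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ji}{\mathcal J}
\newcommand{\Li}{\mathcal L}
\newcommand{\Ti}{\mathcal T}
\newcommand{\Wi}{\mathcal W}

\begin{document}

\title{Critical behaviour of a min-max random game\\ on a graph that is not a tree}
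\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Two players alternately make $n$ binary moves each. The outcome records all moves of the first player, but only how often the second player has used each option. Every outcome is a win for the second player with probability $p$, independently. Cardona-Tob\'on, Sturm, and Swart proved that this game has a sharp threshold $p_{\rm c}$ with a critical window of width $O(1/n)$, and left the behaviour at $p_{\rm c}$ open. We prove that at $p_{\rm c}$ the second player has a winning strategy with probability $1-4/n^2+O(n^{-3}\log n)$. We also prove that the width of the window has exact order $n^{-3}$, and that the window lies below $p_{\rm c}$ at a distance asymptotic to a constant times $n^{-2}$. The proofs rest on the observation that the lengths of intervals of winning positions obey a perturbed Derrida--Retaux recursion.
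\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Main results}

Alice and Bob alternately make $n$ moves each, with Alice going first and two options at every move. Before play begins, each outcome is declared a win for Bob with probability $p$ and a win for Alice otherwise, independently, and both players see the result. Following Cardona-Tob\'on, Sturm, and Swart \cite{CSS24}, we write ${\rm Ab}_n(p)$ for the game whose outcome consists of Alice's full list of moves and the number of times Bob has used each option. In the game ${\rm aB}_n(p)$, it is Bob's full list and Alice's counts that are recorded. The probabilities that Bob has a winning strategy are denoted by $P^{\rm Ab}_n(p)$ and $P^{\rm aB}_n(p)$.

When both lists are recorded, the game-graph is a tree. Pearl \cite{Pea80} found that the threshold is then $\frac12(3-\sqrt5)$, and that at this value both players retain a positive chance of winning as $n\to\infty$. In our two games, different histories merge. The main theorem of \cite{CSS24} says that there are still thresholds $\pA,\pB\in(0,1)$, below which Bob's winning probability tends to zero and above which it tends to one. At the thresholds, it says only that $P^{\rm Ab}_n$ does not tend to zero and that $P^{\rm aB}_n$ does not tend to one. Our first result determines both limits, together with the rate of convergence.

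\begin{theorem}[The critical point]\label{T:crit}
As $n\to\infty$,
\[
P^{\rm Ab}_n(\pA)=1-\frac4{n^2}+O\Big(\frac{\log n}{n^3}\Big)
\quad\mbox{and}\quad
P^{\rm aB}_n(\pB)=\frac2{n^2}+O\Big(\frac{\log n}{n^3}\Big).
\]
In particular,
\[
P^{\rm Ab}_n(p)\to\begin{cases}0&\mbox{if }p<\pA,\\1&\mbox{if }p\geq\pA,\end{cases}
\qquad
P^{\rm aB}_n(p)\to\begin{cases}0&\mbox{if }p\leq\pB,\\1&\mbox{if }p>\pB.\end{cases}
\]
\end{theorem}

In \cite{CSS24}, the critical window is shown to have width $O(1/n)$, and its true size is posed as an open problem. We determine its size and its location. The notation $f\asymp g$ means that $f/g$ is bounded away from zero and infinity.

\begin{theorem}[The critical window]\label{T:window}
There exist constants $0<\gamma^{\rm Ab},\gamma^{\rm aB}<\infty$ such that for every $y\in(0,1)$,
\[
\pA-(P^{\rm Ab}_n)^{-1}(y)\sim\frac{\gamma^{\rm Ab}}{n^2}
\quad\mbox{and}\quad
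(P^{\rm aB}_n)^{-1}(y)-\pB\sim\frac{\gamma^{\rm aB}}{n^2}.
\]
Moreover, let $P_n$ be either $P^{\rm Ab}_n$ or $P^{\rm aB}_n$, and fix $0<\eps<\frac12$. Then $\frac{\partial}{\partial p}P_n(p)\asymp n^3$, uniformly over all $n$ and $p$ with $\eps\leq P_n(p)\leq1-\eps$. Consequently,
\[
P_n^{-1}(1-\eps)-P_n^{-1}(\eps)\asymp n^{-3}.
\]
\end{theorem}

Thus the window is much narrower than its distance to the threshold. Along the way, we relate the two thresholds and improve the bounds $1/2\leq\pA\leq7/8$ of \cite{CSS24}. The simulations reported there give $\pA\approx0.71$.

\begin{proposition}[The thresholds]\label{P:bounds}
One has $\pA=(1-\pB)^2$ and $2/3\leq\pA<3/4$.
\end{proposition}

In the rest of this section we reformulate the games in terms of random subsets of $\Z$ and discuss earlier work. Section~\ref{S:proofs} contains the proofs. They do not use the results of \cite{CSS24}, so they also give a new proof that the thresholds exist.

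\subsection{Random sets and run lengths}\label{S:sets}

It is convenient to let Bob move first and to allow all starting points. A position is a pair $(\mathbf i,j)$, where $\mathbf i$ is a word in the letters $1,2$ and $j\in\Z$. Alice moves by appending a letter to $\mathbf i$, and Bob moves by keeping $j$ or raising it by one. Bob makes $n+1$ moves, and Alice makes $n$ moves in between. Each outcome in $\{1,2\}^n\times\Z$ is \emph{good}, meaning a win for Alice, independently with probability $q$.

Let $A_n\subset\Z$ be the stationary random set of those $j$ for which Alice has a winning strategy from the initial position $(\varnothing,j)$. Conditioning on the first two moves gives
\begin{equation}\label{Arec}
A_{n+1}=\big\{j:\{j,j+1\}\subset A_n\cup A'_n\big\},
\end{equation}
where $A'_n$ is an independent copy of $A_n$. All intervals below are intervals of integers. Let $H_n:=\min\{j\geq1:j\notin A_n\}-1$ be the length of the run of $A_n$ that starts at $1$, and for $\ell\geq1$ set
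\[
u_n(\ell):=\P[H_n\geq\ell],\qquad h_n(\ell):=\P[H_n=\ell],\qquad\alpha_n:=u_n(1).
\]
In particular, $u_0(\ell)=q^{\ell+1}$. We have
\begin{equation}\label{Palpha}
P^{\rm Ab}_{n+1}(1-q)=\big(1-\alpha_n(q)\big)^2
\quad\mbox{and}\quad
P^{\rm aB}_{n+1}(p)=\alpha_n\big(1-(1-p)^2\big).
\end{equation}
The first identity follows by conditioning on Alice's first move. For the second, absorb Bob's last move into the outcomes and exchange the names of the players. So it suffices to study $\alpha_n$.

By (\ref{Arec}), in each step the runs of $A_n$ lose one point, their number doubles, and some of them merge. The first two effects balance when $h_n(\ell)$ decays like $2^{-\ell}$. We will see that $G_n(z):=\sum_{\ell\geq1}h_n(\ell)(2z)^\ell$ satisfies
\[
G_{n+1}\approx\Sh\Big(\frac{G_n}{1-G_n}\Big),
\]
where $\Sh$ shifts coefficients to the left, provided that $A_n$ is sparse. This recursion has a two-parameter family of geometric solutions. We first prove that $A_n$ does become sparse at the critical point (Subsections~\ref{S:zero} and~\ref{S:apriori}). We then prove that $G_n$ comes close to the geometric family (Subsection~\ref{S:approach}), and that it stays close, together with its derivative in $q$ (Subsections~\ref{S:stab} and~\ref{S:orbit}).

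\subsection{Discussion and open problems}

The recursion $X_{n+1}=(X_n+X'_n-1)^+$ was introduced by Collet, Eckmann, Glaser, and Martin \cite{CEGM84}, and studied by Derrida and Retaux \cite{DR14} as a model for depinning. The exponent $1/2$ that the latter predicted for its nearly supercritical regime was established by Chen, Dagard, Derrida, Hu, Lifshits, and Shi \cite{CD+21}. Its critical survival probability was shown to be $n^{-2+o(1)}$ by Chen, Hu, and Shi \cite{CHS22}, and to be of order $n^{-2}$ in \cite{Sus26}. The exponent $2$ in our theorems has the same origin.

Variants that preserve exponential or geometric laws have been solved by Hu, Mallein, and Pain \cite{HMP20}, by Li and Zhang \cite{LZ24}, and by Alsmeyer, Hu, and Mallein \cite{AHM25}. Our approximating recursion is of this type, and the differential equation that we use for its parameters is familiar from these works and from \cite{DR14,CDDS20}. Their results do not apply to the game, since the law of $H_{n+1}$ is not given by a closed recursion in the law of $H_n$. In particular, the exact identity that locates the critical point in \cite{CEGM84} is not available. We use it as an inequality in Lemma~\ref{L:qc}, and in a perturbed form in Lemma~\ref{L:moment}.

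One motivation of \cite{CSS24} was the question whether the cellular automata associated with the two games have an invariant law lying strictly between the all-zero and all-one states. Theorem~\ref{T:crit} shows that no such law can be obtained as a limit from an i.i.d.\ initial state, since for every $p$ the automata converge to one of the two constant states. We do not settle whether one can be reached from other initial states.

Theorem~\ref{T:window} says that $P_n$, centred at its median and viewed on the scale $n^{-3}$, has only nondegenerate subsequential limits. We have not proved that the limit is unique. Finally, our methods use that one player moves on a tree, and say nothing about the game in which only the counts of both players are recorded.

\section{Proofs}\label{S:proofs}

A dot denotes the derivative with respect to $q$. The letters $c,C$ denote positive finite constants whose values may change from line to line. We drop the index $n$ when it is fixed.

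\subsection{Disjoint witnesses}

In this subsection we derive three correlation inequalities for $A=A_n$. For an outcome $o$, let $A^{o,+}$ and $A^{o,-}$ be the sets obtained by forcing $o$ to be good and bad, respectively. We call $o$ \emph{pivotal} for an interval $J$ if $J\subset A^{o,+}$ and $J\not\subset A^{o,-}$. By Russo's formula, $\dot u(|J|)$ is the expected number of pivotal outcomes for $J$.

A set of outcomes is a \emph{witness} for an event, in a given configuration, if every configuration that agrees with the given one on this set belongs to the event. Reimer's inequality \cite{Rei00} says that, for events depending on finitely many independent Boolean variables, the probability that $\Ei_1,\ldots,\Ei_k$ have pairwise disjoint witnesses is at most $\prod_i\P[\Ei_i]$.

For $j\in A$, let $\Wi(j)$ be the set of outcomes that can be reached from $j$ by a play all of whose positions are winning for Alice. This set consists of good outcomes and is a witness for $j\in A$. We write $\Wi(J):=\bigcup_{j\in J}\Wi(j)$.

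\begin{lemma}[Disjoint witnesses]\label{L:witness}
If $j<x<j'$ with $j,j'\in A$ and $x\notin A$, then $\Wi(j)\cap\Wi(j')=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that plays from $j$ and $j'$, both staying in positions that are winning for Alice, end in the same outcome. Then Alice makes the same moves in both. Let her make these moves from $x$, against a winning strategy of Bob. This third play stays in positions that are winning for Bob, so it never meets the other two. The difference between the second coordinates of two plays changes by at most one per move. Hence the third play stays strictly between the other two, which contradicts that they end in the same outcome.
\end{proof}

We say that intervals $J_1<\cdots<J_k$ are \emph{separated in} $A$ if they are contained in $A$ and there is a point outside $A$ between any two of them.

\begin{lemma}[Correlation inequalities]\label{L:Reimer}
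For intervals $J_1<\cdots<J_k$ and $1\leq i\leq k$, the following hold.
\begin{enumerate}
\item $\P[J_1,\ldots,J_k\mbox{ are separated in }A]\leq\prod_ju(|J_j|)$.
\item $\sum_o\P[J_1,\ldots,J_k\mbox{ are separated in }A^{o,+},\ J_i\not\subset A^{o,-}]\leq\dot u(|J_i|)\prod_{j\neq i}u(|J_j|)$.
\item Let $\Ei$ be an event that prescribes $A$ on a finite set, whose largest point $x$ is prescribed to lie outside $A$. If $J$ is an interval to the right of $x$, then $\P[\Ei,\ J\subset A]\leq\P[\Ei]\,u(|J|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Reimer's inequality and Lemma~\ref{L:witness}. For (i), use the witnesses $\Wi(J_j)$. For (ii), compute these sets with $o$ good. Then $o\in\Wi(J_i)$, so for $j\neq i$ the set $\Wi(J_j)$ witnesses $J_j\subset A^{o,-}$. The set $\Wi(J_i)\setminus\{o\}$ together with all bad outcomes witnesses that $o$ is pivotal for $J_i$. For (iii), the event $\Ei$ is witnessed by all bad outcomes together with the sets $\Wi(j)$ of the points $j$ prescribed to lie in $A$. This witness is disjoint from $\Wi(J)$.
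\end{proof}

\subsection{A recursion for the run lengths}

Let $F(\ell):=\P[[1,\ell]\subset A\cup A']$, so that $u_{n+1}(\ell)=F_n(\ell+1)$. The symbol $*$ denotes convolution of sequences indexed by $\ell\geq1$.

\begin{lemma}[Covering an interval]\label{L:cover}
One has $F=2(1-\alpha)u+2\,h*u+u^2+T$, where
\[
0\leq T\leq2\sum_{k\geq3}u^{*k}
\quad\mbox{and}\quad
|\dot T|\leq2\alpha(\dot u+2\,\dot u*u)+2\sum_{k\geq3}k\,\dot u*u^{*(k-1)}.
\]
\end{lemma}

\begin{proof}
Let $J=[1,\ell]$ and let $\Ci$ be the event that $J\subset A\cup A'$. Let $\Ci_2\subset\Ci$ be the event that $J$ can be cut into at most two intervals, each contained in $A$ or in $A'$. Put $T(\ell):=\P[\Ci\setminus\Ci_2]$.

Let $\Ei$ be the event that $1\leq H<\ell$ and $[H+1,\ell]\subset A'$. Define $\Ei'$ by exchanging $A$ and $A'$. Then $\P[\Ei]=h*u(\ell)$ and $\P[\Ei,\ J\subset A']=(\alpha-u(\ell))u(\ell)$. If neither set contains $J$, then $\Ci_2$ occurs precisely when $\Ei$ or $\Ei'$ does. In that case they cannot both occur, since $\Ei$ forces $H'<H$ and $\Ei'$ forces $H<H'$. Hence
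\[
\P[\Ci_2]=2u-u^2+2\big(h*u-(\alpha-u)u\big),
\]
which gives the identity. On $\Ci\setminus\Ci_2$, cut $J$ into the least possible number $k\geq3$ of intervals that lie in $A$ or $A'$. By minimality they alternate between the two sets, and those belonging to one set are separated in it. The bound on $T$ now follows from Lemma~\ref{L:Reimer}(i).

By Russo's formula for $\Ci$ and $\Ci_2$, the quantity $|\dot T(\ell)|$ is at most the expected number of outcomes $o$ on which the occurrence of $\Ci\setminus\Ci_2$ depends. At the cost of a factor two, we may assume that $o$ belongs to the game defining $A$. There are two cases.

If $\Ci\setminus\Ci_2$ occurs for $A^{o,+}$, then $\Ci$ fails for $A^{o,-}$. So $o$ is pivotal for one of the intervals of a minimal cutting. By Lemma~\ref{L:Reimer}(i) and (ii), this case contributes at most $\sum_{k\geq3}k\,\dot u*u^{*(k-1)}$.

If $\Ci\setminus\Ci_2$ occurs for $A^{o,-}$, then $\Ci_2$ occurs for $A^{o,+}$. So $J$ has an initial or final segment $J'\subset A^{o,+}$ with $J\setminus J'\subset A'$. We take $J'$ minimal. It is nonempty, and unless $J'=J$, its point adjacent to $J\setminus J'$ lies outside $A'$. The outcome $o$ is pivotal for $J'$, and the first point $x$ of $J'\setminus A^{o,-}$ lies in $A'$. Thus $\{x\}$ and $J\setminus J'$ are separated in $A'$. For fixed $J'$, the point $x$ does not depend on $A'$. By Lemma~\ref{L:Reimer}(i), this case contributes at most $\alpha(\dot u+2\,\dot u*u)$.
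\end{proof}

We introduce the generating functions
\[
U_n(s):=\sum_{\ell\geq1}u_n(\ell)s^\ell,\qquad
V_n(s):=\E[s^{H_n}]-1=(1-s^{-1})U_n(s)=\sum_{\ell\geq1}h_n(\ell)s^\ell-\alpha_n.
\]
Since $F(1)=2\alpha-\alpha^2$, Lemma~\ref{L:cover} gives
\begin{equation}\label{Vrec}
V_{n+1}=\frac2sV_n(1+V_n)-\Big(1-\frac1s\Big)(2\alpha_n-\alpha_n^2)+\frac{s-1}{s^2}R_n,
\end{equation}
where $R(s):=\sum_\ell(u(\ell)^2+T(\ell))s^\ell$ satisfies, coefficient by coefficient,
\begin{equation}\label{Rbd}
0\leq R\leq\alpha U+2U^3/(1-U).
\end{equation}
These formulas are useful when $U$ is small. The next bounds need no such assumption.

\begin{lemma}[Stochastic bounds]\label{L:sandwich}
Let $L_1,L_2,\ldots$ be independent copies of $H_n$, and let $\tau:=\min\{i\geq2:L_i=0\}$. Then $H_{n+1}$ lies stochastically between $(L_1+L_2-1)^+$ and $(L_1+\cdots+L_\tau-1)^+$. In particular, if $s>1$ and $\alpha_n+V_n(s)<1$, then
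\begin{equation}\label{Vup}
V_{n+1}\leq\frac{2-\alpha_n}s\Big(\frac{V_n}{1-\alpha_n-V_n}-(s-1)\alpha_n\Big).
\end{equation}
\end{lemma}

\begin{proof}
Starting at $1$, follow $A$ as far as possible, then $A'$, then $A$ again, and so on. Stop when a run other than the first has length zero. The lengths add up to the run length of $A\cup A'$. The first two are independent copies of $H_n$. By Lemma~\ref{L:Reimer}(iii), each later one is stochastically dominated by $H_n$, conditionally on the earlier ones. Both bounds follow. Formula (\ref{Vup}) follows from $\E[s^{L_1+\cdots+L_\tau}]=(1+V)(1-\alpha)/(1-\alpha-V)$.
\end{proof}

\subsection{The critical value}

The number $u_n(\ell)$ is the probability that $[1,\ell+1]$ is contained in a stationary set that is an increasing function of the good outcomes. By Harris' inequality, both $u_n(\ell)$ and $u_n(\ell-1)$ are therefore supermultiplicative in $\ell$. On the other hand, $u_n(k+\ell+n+1)\leq u_n(k)u_n(\ell)$, because the two ends of the interval use different outcomes. By Fekete's lemma, $\beta_n:=\lim_\ell u_n(\ell)^{1/\ell}$ exists and
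\begin{equation}\label{beta}
\beta_n^{\ell+n+1}\leq u_n(\ell)\leq\beta_n^{\ell+1}.
\end{equation}
Iterating (\ref{Arec}) gives
\begin{equation}\label{double}
u_{n+k}(\ell)\geq1-\big(1-u_n(\ell+k)\big)^{2^k},
\end{equation}
so $\beta_n$ is nondecreasing in $n$.

We will need the following continuity property. By (\ref{beta}), $\beta_n=\inf_\ell u_n(\ell)^{1/(\ell+n+1)}$ is upper semicontinuous in $q$. Also $\dot u_n(\ell)\leq2^n(\ell+n+1)u_n(\ell)/q$. Hence, if $U_n(s)<\infty$ at some $q\in(0,1)$, then $s\beta_n<1$, and the sequences $u_n(\ell)s^\ell$ and $\dot u_n(\ell)s^\ell$ decay exponentially, uniformly in a neighbourhood of $q$. In particular, they depend continuously on $q$ in $\ell^1$ there.

The condition that $\beta_n\leq\frac12$ for all $n$ is equivalent to $u_n(\ell)\leq2^{-\ell}$ for all $n,\ell$. It therefore holds on a closed interval $[0,\qc]$, which defines $\qc$. We set
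\[
\nu_n:=V_n(2)\quad\mbox{and}\quad\mu_n:=\E[H_n2^{H_n}].
\]

\begin{lemma}[The critical value]\label{L:qc}
If $q>\qc$, then $\alpha_n\to1$. If $q\leq\qc$, then $\mu_n\leq2$ and $\beta_n<\frac12$ for all $n$. Moreover, $\frac14<\qc\leq\frac13$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{beta}) and (\ref{double}). For the second, we use a computation from \cite{CEGM84,CD+21}. Let $X_0=H_n$ and $X_{k+1}=(X_k+X'_k-1)^+$, with $X'_k$ an independent copy of $X_k$. By Lemma~\ref{L:sandwich}, $X_k$ is stochastically dominated by $H_{n+k}$. For $1<s<2$, put $\phi_k(s):=\E[s^{X_k}]$ and $\Delta_k:=s(s-1)\phi'_k-\phi_k$. Since $\phi_{k+1}=s^{-1}\phi_k^2+(1-s^{-1})\phi_k(0)^2$, we have
\[
\Delta_{k+1}=2(s-1)\phi_k\phi'_k-\phi_k^2\geq\tfrac2s\phi_k\Delta_k.
\]
The sequence $\Delta_k$ is bounded, because $u_{n+k}(\ell)\leq2^{-\ell}$. Hence $\Delta_0\leq0$, and letting $s\uparrow2$ gives
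\[
\E\big[(H_n-1)2^{H_n};\,H_n\geq2\big]\leq1-\alpha_n.
\]
It follows that $\mu_n\leq2$, and then $\beta_n<\frac12$ by (\ref{beta}). For $n=0$, the last display requires $q<\frac12$ and reads $4q^3\leq(1+q)(1-2q)^2$, that is, $q\leq\frac13$.

Finally, suppose that $u_n(\ell)\leq ab^{\ell-1}$ for all $\ell$, with $a,b<1$. By Lemma~\ref{L:sandwich}, the same bound holds at time $n+1$ with $\bar b=b+(1-b)a$ and $\bar a=2a\bar b$. In terms of $t=1-2b$,
\[
\bar t=t-(1+t)a,\qquad(\bar t^2-4\bar a)-(t^2-4a)=a\big(4\bar t-(1+t)(t+\bar t)\big).
\]
If $0<t\leq\frac12$ and $t^2\geq4a>0$, then $\frac{13}{16}t\leq\bar t<t$ and the right-hand side is positive. So this region is mapped into its interior. For $q=\frac14$, the initial pair $(a,b)=(q^2,q)$ lies in the region. Hence for slightly larger $q$, the orbit lies in the region from time $1$ on, and $\beta_n<\frac12$ for all $n$.
\end{proof}

\subsection{The critical set becomes sparse}\label{S:zero}

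A very long run can be extended at both ends by merging with short ones. If the density stayed bounded away from zero, then long runs would multiply faster than the bound (\ref{beta}) permits. The next proof makes this precise.

\begin{proposition}[Vanishing density]\label{P:zero}
If $q=\qc$, then $\liminf_n\nu_n=0$.
\end{proposition}

\begin{proof}
Since $\nu_n\leq2^L\alpha_n+\mu_n/L$ for every $L$, it suffices to rule out that $\inf_n\alpha_n>0$. Let $\beta:=\sup_n\beta_n$, so that $\frac14<\beta\leq\frac12$. Fix $1.9\leq s<1/\beta$, write $V_n=V_n(s)$, and put $\Theta_n:=\frac2s(1+2V_n)$.

We first bound the growth of $\prod_n\Theta_n$ from above. Let $S_n(L):=\sum_{\ell>L}u_n(\ell)s^\ell$, and note that $\sum_{\ell>L}h_n(\ell)s^\ell\geq(1-s^{-1})S_n(L)$. In the convolution of Lemma~\ref{L:cover}, keep only the terms in which exactly one argument exceeds $L$. This gives
\[
sS_{n+1}(L-1)\geq2S_n(L)\Big(1-\alpha_n+\sum_{\ell\leq L}h_n(\ell)s^\ell+(1-s^{-1})\sum_{\ell\leq L}u_n(\ell)s^\ell\Big).
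\]
As $u_n(\ell)s^\ell\leq(s\beta)^\ell$, we get $S_{n+1}(L-1)\geq(1-\eps_L)\Theta_nS_n(L)$, where $\eps_L\downarrow0$ does not depend on $n$. Iterate this $N$ times, starting from $S_m(L+N)\geq\beta_m^{m+1}(s\beta_m)^{L+N+1}$ and ending with $S_{m+N}(L)\leq(1-s\beta)^{-1}$. Letting first $N$ and then $L$ and $m$ tend to infinity, we obtain
\begin{equation}\label{Thup}
\limsup_{N\to\infty}\frac1N\sum_{n<N}\log\Theta_n\leq\log\frac1{s\beta}.
\end{equation}

Now assume that $\inf_n\alpha_n>0$, so that $V_n\geq(s-1)\alpha_n$ is bounded away from zero. Put $V_*:=(s-1)/6<\frac12$ and $\Lambda_n:=\min\{V_n,V_*\}$. If $V_n\geq V_*$, then
\[
\Theta_n\geq\frac{2(s+2)}{3s}\geq\frac{2(s+2)}{3s}\,\frac{\Lambda_{n+1}}{\Lambda_n}.
\]
If $V_n<V_*$, then $\alpha_n\leq s^{-2}$ gives $1-\alpha_n-V_n\geq\frac7{16}$. Hence $V_n\leq(s-1)(1-V_n)(1-\alpha_n-V_n)$, and (\ref{Vup}) implies $V_{n+1}\leq\frac2sV_n/(1-V_n)$. So in this case
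\[
\Theta_n\geq\big(1+V_n(1-2V_n)\big)\frac{\Lambda_{n+1}}{\Lambda_n}.
\]
Since $1/\beta<4$, in both cases $\Theta_n\geq e^c\Lambda_{n+1}/\Lambda_n$, with $c>0$ independent of $n$ and $s$. The sequence $\log\Lambda_n$ is bounded, so this contradicts (\ref{Thup}) when $s$ is close to $1/\beta$.
\end{proof}

\subsection{A priori bounds}\label{S:apriori}

In this subsection $q=\qc$, unless stated otherwise. Put $\delta_n:=\mu_n-\frac12$. Evaluate (\ref{Vrec}) and its derivative at $s=2$, and use (\ref{Rbd}) and $\alpha_n\leq\nu_n$. For any $q$, whenever $\nu_n\leq\frac14$ and $\mu_n\leq2$, we obtain
\begin{align}
\nu_{n+1}&=\nu_n+\nu_n^2-\alpha_n+O\big(\nu_n(\alpha_n+\nu_n^2)\big),\label{nurec}\\
\delta_{n+1}&=(1+2\nu_n)\delta_n+O(\alpha_n+\nu_n^2),\label{derec}
\end{align}
with absolute constants. For small $\nu_n$, formula (\ref{nurec}) implies
\begin{equation}\label{tele}
\nu_{n+1}\leq(1+2\nu_n)\nu_n\quad\mbox{and}\quad\alpha_n\leq2(\nu_n-\nu_{n+1})+C\nu_n^2.
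\end{equation}

\begin{lemma}[The first moment]\label{L:moment}
One has $|\delta_n|\leq C\nu_n$ for all $n$.
\end{lemma}

\begin{proof}
Fix a sign and a large constant $B$, and put $Y_n:=\pm\delta_n-B\nu_n$. If $Y_n>0$ and $\mu_n\leq2$, then $\nu_n\leq2/B$, and (\ref{nurec}) and (\ref{derec}) give
\[
Y_{n+1}\geq(1+2\nu_n)Y_n+(B-C-CB\nu_n)(\alpha_n+\nu_n^2)\geq(1+2\nu_n)Y_n.
\]
Suppose that $Y_m>0$ for some $m$. Then $Y_n$ stays positive, and since it is bounded, $\sum_n\nu_n<\infty$.

For the plus sign, (\ref{double}) and $2^ku_n(\ell+k)\leq1$ give $u_{n+k}(\ell)\geq2^{k-1}u_n(\ell+k)$. Therefore
\[
\sum_{k\geq0}\nu_{n+k}\geq\tfrac14\sum_{\ell\geq1}\ell2^\ell u_n(\ell)\geq\tfrac14\mu_n\geq\tfrac18\qquad(n\geq m),
\]
a contradiction. For the minus sign, $Y_m>0$ also holds for some $q>\qc$, by continuity. The induction applies to this $q$ as well, because $Y_n>0$ implies $\mu_n<\frac12$. It yields $\alpha_n\to0$, contrary to Lemma~\ref{L:qc}.
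\end{proof}

\begin{lemma}[Decay of the mass]\label{L:mass}
One has $\nu_n\leq C/n$ and $\sum_{k\geq n}\alpha_k\leq C/n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Suppose that $\eps:=\nu_m$ is small. Let $m'$ be the first time $n>m$ at which $\nu_n<0.99\eps$ or $\sum_{k=m}^{n-1}\nu_k>1000$. By (\ref{tele}),
\[
m'-m\leq C/\eps,\qquad\nu_n\leq C\eps\quad(m\leq n\leq m'),\qquad\sum_{n=m}^{m'-1}(\alpha_n+\nu_n^2)\leq C\eps.
\]
Put $\xi:=\frac52\eps$, write $V_n(2e^{i\xi})=X_n+iY_n$, and let $\Delta_n:=\frac12-Y_n/\xi$. We have $|V_n(2e^{i\xi})|\leq3\nu_n$, and $\xi\asymp\nu_n$ for $m\leq n<m'$. For these $n$, the imaginary part of (\ref{Vrec}) gives
\[
\Delta_{n+1}=(1+2X_n)\Delta_n+O(\alpha_n+\nu_n^2).
\]
Since $1-\cos t\leq\frac34t$ for $t\geq0$, Lemma~\ref{L:moment} gives
\[
X_n\geq\nu_n-\tfrac34\xi\mu_n=\nu_n-\tfrac{15}{16}\eps\big(1+O(\eps)\big)\geq\nu_n/20.
\]
Moreover $Y_m\leq\E[2^{H_m}-1]+\xi\,\E[H_m]\leq(1+\xi)\eps$, so $\Delta_m\geq\frac1{10}-\eps$. It follows that
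\[
\Delta_{m'}\geq\frac1{20}\prod_{n=m}^{m'-1}\Big(1+\frac{\nu_n}{10}\Big).
\]
But $\Delta_{m'}\leq\frac12+\mu_{m'}\leq\frac52$. So $\sum_{n=m}^{m'-1}\nu_n\leq1000$, and hence $\nu_{m'}<0.99\eps$.

Proposition~\ref{P:zero} provides a time $m$ from which this argument can be started and then iterated. The values of $\nu$ at the successive times decrease at least geometrically, so $\nu_n\leq C/n$. The second bound follows from (\ref{tele}).
\end{proof}

\begin{lemma}[An exponential moment]\label{L:exp}
For large $n$, one has $V_n(2e^{c/n})\leq C/n$ and $\nu_n\geq c/n$.
\end{lemma}

\begin{proof}
For $0<\theta<1$, put $d_n(\theta):=V_n(2e^\theta)-\nu_n=\sum_\ell h_n(\ell)2^\ell(e^{\theta\ell}-1)$. If $n$ is large and $d_n\leq1/n$, then (\ref{Vrec}), (\ref{Rbd}) and Lemma~\ref{L:mass} give
\[
d_{n+1}\leq(1+C/n)d_n+C(\alpha_n/n+n^{-3}).
\]
Let $M\geq2$ be an integer, and suppose that $d_m(\theta)\leq1/m$ for $\theta=c/m$. Splitting the sum at $\ell=M/\theta$ gives
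\[
d_m(\theta/M)\leq2\theta\mu_m/M+e^{1-M}d_m(\theta)\leq(4c/M+e^{1-M})/m.
\]
Iterating the first display, we find for $m\leq n\leq Mm$ that
\[
n\,d_n(\theta/M)\leq M^C\big(4c/M+e^{1-M}+C/m\big),
\]
as long as the right-hand side is at most one. We arrange this by choosing first $M$ large, then $m$ large, and then $c$ small. Since $\beta_m<\frac12$, a small $c$ also ensures that $d_m(c/m)\leq1/m$. Induction along the times $m,Mm,M^2m,\ldots$ now gives $d_n(c/(Mn))\leq1/n$ for all $n\geq m$, which is the first claim.

By the first claim, for a large constant $B$ the values $H_n>Bn$ contribute at most $\frac14$ to $\mu_n$. The remaining values contribute at most $2Bn\nu_n$. Since $\mu_n\to\frac12$, the second claim follows.
\end{proof}

\subsection{Comparison with a solvable recursion}

For a power series $f=\sum_\ell f[\ell]z^\ell$, we write
\[
\|f\|_r:=\sum_\ell|f[\ell]|r^\ell,\qquad\Sh f:=\sum_{\ell\geq1}f[\ell+1]z^\ell,\qquad\Phi(f):=\Sh\Big(\frac f{1-f}\Big).
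\]
The map $\Phi$ is applied only to series without constant term. Recall that $G_n[\ell]=2^\ell h_n(\ell)$. Thus $\alpha_n=G_n(\frac12)$, $\nu_n=G_n(1)-\alpha_n$ and $\mu_n=G'_n(1)$. Formula (\ref{Vrec}) says that
\begin{equation}\label{Grec}
G_{n+1}=\Phi(G_n)+E_n,\qquad
E:=\Sh\Big(\frac12\Big(1-\frac1{2z}\Big)R(2z)-2\alpha G-\frac{G^3}{1-G}\Big).
\end{equation}
Let $\frac34\leq r\leq2$. Since
\begin{equation}\label{uG}
U(2z)=\sum_{j\geq0}2^{-j}\Sh^jG(z),
\end{equation}
we have $U(2r)\leq3\|G\|_r$ and $\dot U(2r)\leq3\|\dot G\|_r$. So if $\|G\|_r\leq\frac16$, then Lemma~\ref{L:cover} gives
\begin{equation}\label{Ebd}
\|E\|_r\leq C(\alpha+\|G\|_r^2)\|G\|_r,\qquad
\|\dot E\|_r\leq C(\alpha+\|G\|_r^2)\|\dot G\|_r+C\|\dot G\|_{1/2}\|G\|_r.
\end{equation}

\begin{lemma}[Comparison]\label{L:compare}
For each $M\geq1$ there exist $\eps_M>0$ and $C_M<\infty$ such that the following holds for all $q$ and $m$. Let $L\geq1/\eps_M$, $N\leq ML$ and $1\leq r\leq2$ or $(1+M/L)^{-1}\leq r\leq1$. Let $f_j:=\Phi^j(f)$, where $\eta:=L\|G_m-f\|_r\leq\eps_M$. Assume that $\max_{j\leq N}\|f_j\|_r$ or $\max_{j\leq N}\|G_{m+j}\|_r$ is at most $M/L$. Then for $j\leq N$, the derivative $\Li_j$ of $\Phi^j$ at $f$ has operator norm at most $C_M$ with respect to $\|\cdot\|_r$, and
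\begin{align*}
L\,\|G_{m+j}-f_j-\Li_j(G_m-f)\|_r&\leq C_M(\eta^2+1/L),\\
\|\dot G_{m+j}-\Li_j\dot G_m\|_r&\leq C_M(\eta+1/L)\|\dot G_m\|_r.
\end{align*}
\end{lemma}

\begin{proof}
Constants may depend on $M$. We argue up to the first time that $\|G_{m+j}-f_j\|_r>1/L$. Before this time, both series have norm at most $(M+1)/L$. The norm $\|g\|^*:=\|g\|_r-\|g\|_{1/2}$ is equivalent to $\|g\|_r$ on series without constant term, and
\[
\|\Sh g\|^*=r^{-1}\|g\|^*-(2-r^{-1})\|g\|_{1/2}.
\]
By (\ref{Grec}) and (\ref{Ebd}), both $g_j=G_{m+j}$ and $g_j=\dot G_{m+j}$ therefore satisfy
\[
\|g_{j+1}\|^*\leq(1+C/L)\|g_j\|^*-\tfrac23\|g_j\|_{1/2}.
\]
Hence $\max_j\|g_j\|_r+\sum_j\|g_j\|_{1/2}\leq C\|g_0\|_r$. Inserting this in (\ref{Ebd}) gives
\[
\sum_j\|E_{m+j}\|_r\leq C/L^2\quad\mbox{and}\quad\sum_j\|\dot E_{m+j}\|_r\leq C\|\dot G_m\|_r/L.
\]
On the ball of radius $(M+1)/L$, the first derivative of $\Phi$ has norm at most $1+C/L$, and the second has norm at most $C$. Gronwall's inequality gives $\|G_{m+j}-f_j\|_r\leq C(\eta+1/L)/L$. For small $\eps_M$ this is less than $1/L$, so the argument runs up to time $N$. Applying Gronwall's inequality to the first-order Taylor expansions of (\ref{Grec}) and of its $q$-derivative around $f_j$ gives the two estimates.
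\end{proof}

The map $\Phi$ preserves geometric series. For $e_{a,b}:=az/(1-bz)$, one has
\begin{equation}\label{abrec}
\Phi(e_{a,b})=e_{\bar a,\bar b}\quad\mbox{with}\quad\bar b=b+a,\quad\bar a=a\bar b.
\end{equation}
To a pair $(a,b)$ with $a>0$ we associate
\[
\la:=1-b,\qquad I:=2a-\la^2,\qquad\om:=I/a,\qquad r(a,b):=\big(1-\tfrac12\sqrt a\big)/b.
\]
The quantity $I$ is almost conserved, since $\bar I=I+a^2$. For $r=r(a,b)$ we have $\|e_{a,b}\|_r\asymp\sqrt a$.

\subsection{Approach to the geometric solutions}\label{S:approach}

In this subsection we linearise $\Phi$ by writing its iterates as quotients. We show that the numerator and the denominator stay concentrated on the initial length scale, while the quotient spreads out.

\begin{proposition}[Approach]\label{P:approach}
Let $q=\qc$ and $\eps>0$. Then there exist $n\geq1/\eps$ and $(a,b)$ with $\la>0$, $a\leq\eps$ and $|\om|\leq\eps$, such that $\|G_n-e_{a,b}\|_{r(a,b)}\leq\eps\sqrt a$.
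\end{proposition}

\begin{proof}
We take a large integer $M$, and then $m$ large depending on $M$. The constants $c,C$ depend on neither. Put $\theta:=c/m$, with $c$ as in Lemma~\ref{L:exp}. For $m\leq k\leq Mm$, let $f_k:=\Phi^{k-m}(G_m)$ and $t_k:=f_k[1]$.

Lemmas~\ref{L:exp} and~\ref{L:compare} give $\|f_k-G_k\|_{e^{\theta/M}}\leq C_M/m^2$. By the a priori bounds and the identity $t_k=f_k(1)/(1-f_k(1))-f_{k+1}(1)$, it follows that
\begin{equation}\label{fk}
f_k(1)\asymp1/k,\qquad|f'_k(1)-\tfrac12|\leq1/M,\qquad\sum_{k\leq j<Mm}t_j\leq C/k.
\end{equation}

\emph{Step 1: numerator and denominator.} Put $D_k:=\prod_{j=m}^{k-1}(1-f_j)$, $Q_k:=1-D_k$ and $\Psi_k:=D_kf_k$. The definition of $\Phi$ gives
\begin{equation}\label{QPsi}
Q_{k+1}=Q_k+\Psi_k,\qquad\Psi_{k+1}=\Sh\Psi_k+t_kQ_{k+1},
\end{equation}
with $Q_m=0$ and $\Psi_m=G_m$. So $Q_k$ and $\Psi_k$ have nonnegative coefficients. The quantity $\Gamma_k:=Q_k(e^\theta)+\Psi_k(e^\theta)/(1-e^{-\theta})$ satisfies $\Gamma_m\leq C$ and $\Gamma_{k+1}\leq(1+Cmt_k)\Gamma_k$. By (\ref{fk}), $\Gamma_k\leq C$, that is,
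\[
Q_k(e^\theta)\leq C\quad\mbox{and}\quad\Psi_k(e^\theta)\leq C/m.
\]
Summing (\ref{QPsi}) gives $Q_k-\Sh Q_k=\Psi_m-\Psi_k+\sum_{j=m}^{k-1}t_jQ_{j+1}$. Hence $\|Q_k-\Sh Q_k\|_{e^\theta}\leq C/m$, which implies
\begin{equation}\label{Qbd}
Q_k[\ell]\leq Cm^{-1}e^{-\theta\ell}\quad\mbox{and}\quad|(1-z^{-1})Q_k(z)|\leq C/m\quad(1\leq|z|\leq e^\theta).
\end{equation}

Averaging over $n\in[Mm/2,Mm]$ and using (\ref{fk}), we find $n$ in this range with
\[
\sum_{k=m}^{n-1}t_ke^{-\theta(n-k)}\leq Cm/n^2.
\]
We fix this $n$ and drop it from the notation. By (\ref{QPsi}), $\Psi=\Psi^0+\Psi^*$, where $\Psi^0:=\Sh^{n-m}G_m$ and $\Psi^*:=\sum_{k=m}^{n-1}t_k\Sh^{n-1-k}Q_{k+1}$. These satisfy
\begin{equation}\label{Psibd}
\Psi^0(e^\theta)\leq Ce^{-cM}/m\quad\mbox{and}\quad\Psi^*[\ell]\leq Cn^{-2}e^{-\theta\ell}.
\end{equation}

\emph{Step 2: the parameters.} We have $D(1)=\Psi(1)/f(1)\leq Cm/n$. So $Q(1)\geq\frac12$, and (\ref{Qbd}) gives $Q'(1)\asymp m$. Define
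\[
\la:=D(1)/Q'(1),\qquad b:=1-\la,\qquad a:=\Psi^*(1)/Q'(1).
\]
Then $\la\leq C/n$, and
\[
f'(1)=\Psi'(1)/D(1)+f(1)/\la.
\]
By (\ref{fk}), this implies $\la\geq c/n$, so that $D(1)\asymp m/n$ and $\Psi^*(1)\asymp m/n^2$. By (\ref{Psibd}), the first term on the right is $O(1/M)$ and the second is $a/\la^2+O(1/M)$. Thus $a\asymp n^{-2}$ and $\om=O(1/M)$. In particular, $r:=r(a,b)$ satisfies $0\leq\log r\leq0.7\la$.

\emph{Step 3: the distance to $e_{a,b}$.} Let $z=e^\zeta$ with $\zeta=\frac34\la+i\xi$ and $|\xi|\leq\pi$. If $|\xi|\leq c_1/m$, with $c_1$ small, then Taylor expansion gives
\[
D(z)=Q'(1)(\la-\zeta)\big(1+O(m|\zeta|)\big),\qquad\Psi^*(z)=\Psi^*(1)\big(1+O(m|\zeta|)\big).
\]
Since $|\zeta|\leq3|\la-\zeta|$, it follows that $|\Psi^*/D-e_{a,b}|\leq Cam$ there. It also follows that $Q(e^{3\la/4})<1$ and $D(r)\geq c/M$.

For $c_1/m\leq|\xi|\leq\pi$, we claim that $|D(z)|\geq c$. If $|\xi|\geq C_2/m$ with $C_2$ large, then $|Q(z)|\leq\frac12$ by the second bound in (\ref{Qbd}). For $c_1/m\leq|\xi|\leq C_2/m$, we have
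\[
{\rm Re}\,D(z)\geq\sum_\ell Q[\ell](1-\cos\xi\ell)\geq c,
\]
by $Q(1)\geq\frac12$ and the first bound in (\ref{Qbd}). This proves the claim. In the same range, $|e_{a,b}(z)|\leq Ca/|\xi|$. Together with (\ref{Psibd}) and Parseval's identity, these bounds give
\[
\int_{-\pi}^\pi\big|\Psi^*/D-e_{a,b}\big|^2\,{\rm d}\xi\leq Cm/n^4.
\]
By Parseval's identity and Cauchy--Schwarz, $\|\Psi^*/D-e_{a,b}\|_r\leq C(m/n^3)^{1/2}\leq CM^{-1/2}\sqrt a$. The series $1/D$ has nonnegative coefficients, so $\|\Psi^0/D\|_r\leq CMe^{-cM}/m$. Hence $\|f_n-e_{a,b}\|_r\leq CM^{-1/2}\sqrt a$.

Finally, $f_k(r)=\Psi_k(r)/D_k(r)\leq\Psi_k(e^\theta)/D_n(r)\leq CM/m$ for $m\leq k\leq n$. So Lemma~\ref{L:compare} also applies with the radius $r$, and gives $\|G_n-f_n\|_r\leq C_M/m^2$. This completes the proof.
\end{proof}

\subsection{Stability of the geometric solutions}\label{S:stab}

The tangent space at $e_{a,b}$ to the family of geometric series is
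\[
\Ti_b:=\big\{(c_1z+c_2z^2)/(1-bz)^2:c_1,c_2\in\mathbb R\big\}.
\]
We give $w\in\Ti_b$ the coordinates $(x,y)$ defined by $w[\ell]=ab^{\ell-1}(x+(\ell-1)y/b)$, and we put $|w|:=|x|+|y|/\sqrt a$. If $a$ is small, $b$ is close to one and $1-br\asymp\sqrt a$, then $\|w\|_r\asymp\sqrt a\,|w|$. The derivative of $\Phi$ maps $\Ti_b$ to $\Ti_{\bar b}$ according to
\begin{equation}\label{xyrec}
\bar y=y+ax,\qquad\bar x=x+\bar y/\bar b.
\end{equation}
Let us measure $\la,y$ in units of $\sqrt{a_0}$, $a$ in units of $a_0$, and time in units of $1/\sqrt{a_0}$, where $a_0$ is the initial value of $a$. Then (\ref{abrec}) and (\ref{xyrec}) form a first-order scheme with step size $\sqrt{a_0}$ for
\begin{equation}\label{ODE}
\frac{{\rm d}\la}{{\rm d}t}=-a,\qquad\frac{{\rm d}a}{{\rm d}t}=-\la a,\qquad\frac{{\rm d}x}{{\rm d}t}=y,\qquad\frac{{\rm d}y}{{\rm d}t}=ax.
\end{equation}
On bounded pieces of rescaled orbits, the error is $O(\sqrt{a_0})$. The flow conserves $I$. Up to a time shift, the solutions with $I=0$ and $I>0$ are
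\begin{equation}\label{sol}
\la=\frac2t,\quad a=\frac2{t^2},\qquad\mbox{and}\qquad\la=\sqrt I\cot\frac{t\sqrt I}2,\quad a=\frac I{2\sin^2(t\sqrt I/2)}.
\end{equation}

A \emph{frame} at time $n$ is a triple $(a,b,w)$ with $w\in\Ti_b$. With $r=r(a,b)$, we associate to it the numbers
\[
\eta:=\frac{\|G_n-e_{a,b}\|_r}{\sqrt a},\qquad
\vt:=\frac{\|\dot G_n-w\|_r}{\sqrt a},\qquad
\sigma:=\frac{\|\dot G_n\|_r}{\sqrt a},\qquad
\eta_+:=\eta+\sqrt a.
\]
Let $(a_j,b_j,w_j)_{j\geq0}$ be the orbit of the frame under (\ref{abrec}) and (\ref{xyrec}). Given a large number $K$, let $N$ be the first $j$ with $j\sqrt a\geq K$ or $a_j\geq K^2a$. We call $[n,n+N]$ the \emph{block} of the frame.

\begin{lemma}[One block]\label{L:block}
There exists $C_0<\infty$ such that for all large $K$ there are $\eps_K>0$ and $C_K<\infty$ with the following property. Suppose that a frame at time $n$ satisfies $\eta_+\leq\eps_K$ and $\om\geq-(K+2)^{-2}$. Then it has a \emph{successor}, that is, a frame $(\hat a,\hat b,\hat w)$ at time $n+N$ such that
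\begin{gather}
\frac{|\hat a-a_N|}a+\frac{|\hat b-b_N|}{\sqrt a}\leq C_K\eta_+,\qquad
|\hat x-x_N|+\frac{|\hat y-y_N|}{\sqrt a}\leq C_K(\vt+\eta_+\sigma),\label{jump}\\
\hat\eta\leq\chi\eta+C_K\sqrt a,\qquad\hat\vt\leq\chi\vt+C_K\eta_+\sigma,\qquad\mbox{where }\chi:=\frac{C_0}K\min\{1,\sqrt{\hat a/a}\}.\label{contr}
\end{gather}
Moreover, with $\hat r=r(\hat a,\hat b)$, for $0\leq j\leq N$ one has
\begin{equation}\label{inside}
\|G_{n+j}-e_{a_j,b_j}\|_{\hat r}\leq C_K\eta_+\sqrt a,\qquad
\|\dot G_{n+j}-w_j\|_{\hat r}\leq C_K(\vt+\eta_+\sigma)\sqrt a.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $K$. Put $t:=N\sqrt a$.

\emph{Step 1: the orbit.} As long as $\la_j^2\leq3a_j$, the quantity $a_j^{-1/2}$ changes by at most one per step. Since $I_j$ increases, induction gives $a_j\geq a/(K+2)^2$ and $\la_j^2\leq3a_j$ for all $j\leq N$. In particular,
\[
t\geq\tfrac12\quad\mbox{and}\quad\sqrt{a/a_N}\leq1+t.
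\]
If $\la<\sqrt a$, then the solution of (\ref{ODE}) blows up within time $C/\sqrt a$, so that $t\leq C$ and $a_N\geq K^2a$. If $\la\geq\sqrt a$, then $r\geq1+\frac12\sqrt a$. In both cases $r^{-N}\leq Ce^{-t/3}$.

Put $r_+:=(1-\frac14\sqrt{a_N})/b_N$. We claim that $r_+\leq r$. This is clear if $a_N\geq4a$. Otherwise $t\geq K$ and $\la\geq\sqrt a$. Since $\la_{j+1}\leq\la_j-\la_j^2/3$, we then have $\la_N\leq3/N\leq3\sqrt a/K$, and the claim follows. As $b_j$ increases, $\|e_{a_j,b_j}\|_{r_+}\leq C_K\sqrt a$ for $j\leq N$. So Lemma~\ref{L:compare} applies with $f=e_{a,b}$, $L=a^{-1/2}$ and radius $r_+$.

\emph{Step 2: the linearisation.} The derivative of $\Phi$ at $e_{a_j,b_j}$ sends $\rho$ to $\Sh\big((1-b_jz)^2(1-b_{j+1}z)^{-2}\rho\big)$. Put $\pi_j:=(1-bz)^2(1-b_jz)^{-2}$. We have $\Sh(\pi_jg)=\pi_j\Sh g+g[1](\pi_j-1)$ and $\pi_j-1\in\Ti_{b_j}$. By induction on $j$, for every series $\rho$ without constant term,
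\begin{equation}\label{lin}
\Li_N\rho-\pi_N\Sh^N\rho\in\Ti_{b_N}.
\end{equation}
Now
\[
\|\pi_N\|_{r_+}=\Big(1+\frac{(b_N-b)r_+}{1-b_Nr_+}\Big)^2\leq C(2+t)^2
\quad\mbox{and}\quad
\|\Sh^N\rho\|_{r_+}\leq r^{-N}\|\rho\|_r.
\]
Since $t\geq K$ or $a_N\geq K^2a$, we conclude that
\begin{equation}\label{lincontr}
\frac{\|\pi_N\Sh^N\rho\|_{r_+}}{\sqrt{a_N}}
\leq C\sqrt{\frac a{a_N}}\,(2+t)^2e^{-t/3}\,\frac{\|\rho\|_r}{\sqrt a}
\leq\frac CK\min\Big\{1,\sqrt{\frac{a_N}a}\Big\}\frac{\|\rho\|_r}{\sqrt a}.
\end{equation}

\emph{Step 3: the new frame.} Apply (\ref{lin}) to $\rho=G_n-e_{a,b}$. The resulting element of $\Ti_{b_N}$ has norm at most $C_K\eta\sqrt a$. It is the first-order change of $e_{a_N,b_N}$ under a change of the parameters, and we let $(\hat a,\hat b)$ be the changed parameters. They satisfy (\ref{jump}), the second-order change has norm at most $C_K\eta^2\sqrt a$, and $\hat r\leq r_+$ if $\eps_K$ is small.

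Next apply (\ref{lin}) to $\rho=\dot G_n-w$. Add the resulting element of $\Ti_{b_N}$, whose norm is at most $C_K\vt\sqrt a$, to $w_N$. Let $\hat w\in\Ti_{\hat b}$ have the same coordinates as this sum. Changing the base point costs at most $C_K\eta(\sigma+\vt)\sqrt a$ in norm.

Lemma~\ref{L:compare} and (\ref{lincontr}) now give (\ref{inside}), and they give (\ref{contr}) with additional terms $C_K\eta^2$ and $C_K\eta\vt$. For small $\eps_K$, these terms are absorbed by doubling $C_0$.
\end{proof}

\begin{lemma}[Growth of the derivative]\label{L:growth}
There is a constant $c_0>0$, independent of $K$, such that the following holds after decreasing $\eps_K$. If in Lemma~\ref{L:block} also $\vt\leq\eps_K\sigma$, then
\[
\min\{x,y/\sqrt a\}\geq-|w|/10\quad\mbox{and}\quad\hat\sigma\geq c_0\sigma.
\]
\end{lemma}

\begin{proof}
By (\ref{uG}) and $\dot u\geq0$, the series $\sum_j2^{-j}\Sh^j\dot G_n$ has nonnegative coefficients. The operator $\sum_j2^{-j}\Sh^j$ is bounded, and it maps $w$ to $2w$ up to an error of norm $O(\sqrt a\,\|w\|_r)$. So the negative part of the sequence $w[\ell]$ has norm $O(\eps_K)\|w\|_r$.

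In the variable $v=\ell\sqrt a$, the sequence $w[\ell]r^\ell/a$ approximates the function $(x+vy/\sqrt a)e^{-v/2}$. By compactness, the distance from $(x,y/\sqrt a)/|w|$ to the quadrant $[0,\infty)^2$ therefore tends to zero with $\eps_K$. This proves the first claim.

For $w$ in this quadrant, (\ref{xyrec}) and $N\sqrt a\geq\frac12$ give $x_N\geq x+Ny/2\geq|w|/4$. Hence for small $\eps_K$ we have $\hat x\geq|w|/5$ by (\ref{jump}). The second claim follows from this and (\ref{contr}).
\end{proof}

\subsection{Orbits near the critical point}\label{S:orbit}

In this subsection we follow successive frames, first for $q=\qc$ and then for slightly larger $q$. Fix $K$ so large that $C_0/K\leq\frac12\min\{1,c_0\}$. From now on, constants may depend on $K$. Lemmas~\ref{L:block} and~\ref{L:growth} give
\begin{equation}\label{ratio}
\frac{\hat\eta}{\sqrt{\hat a}}\leq\frac12\frac\eta{\sqrt a}+C_1,\qquad
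\frac{\hat\vt}{\hat\sigma\sqrt{\hat a}}\leq\frac12\frac\vt{\sigma\sqrt a}+C_1\Big(1+\frac\eta{\sqrt a}\Big),
\end{equation}
where the second bound requires $\vt\leq\eps_K\sigma$. We call a frame \emph{accurate} if
\[
\eta\leq4C_1\sqrt a\quad\mbox{and}\quad\vt\leq4C_1(1+4C_1)\sqrt a\,\sigma.
\]
If $a$ is at most a small constant $a_*$, then the successor of an accurate frame is accurate, and $\sigma\asymp|w|$.

Fix a small $\om_*>0$. We call a frame with $|\om|\leq\om_*$ \emph{early} if $\la>0$ and \emph{late} if $\la<0$. The orbit of such a frame is close to the first solution in (\ref{sol}), with $t>0$ and $t<0$ respectively. By (\ref{jump}), we always have $\hat I=I+O(\eta_+a)$. So if $\om_*$ and $\eta_+$ are small enough, then $N\asymp a^{-1/2}$ and
\begin{equation}\label{earlylate}
\begin{array}{ll}
\hat a\leq a/4,\quad\hat\la>0,\quad\frac54\leq\la_j/\sqrt{a_j}\leq\frac32\ \ (j\leq N)&\mbox{for an early frame,}\\[4pt]
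\hat a\geq4a,\quad\hat\la<0,\quad|\hat\om|\leq\frac12|\om|+C\eta_+&\mbox{for a late frame.}
\end{array}
\end{equation}
For an early frame, $\log\hat r\geq c\sqrt a$. So (\ref{inside}) controls derivatives at $z=1$, and for $j\leq N$ we get
\begin{equation}\label{mu}
\mu_{n+j}=\frac12+\frac{I_j}{2\la_j^2}+O(\eta_+),\qquad
\dot\mu_{n+j}=\frac{a_j}{\la_j^2}\Big(x_j+\frac{2y_j}{\la_j}\Big)+O(\vt+\eta_+\sigma).
\end{equation}
By Lemmas~\ref{L:moment} and~\ref{L:mass}, $\mu_n(\qc)=\frac12+O(1/n)$, and $\mu_n$ increases with $q$. Hence the successor of an early frame satisfies
\begin{equation}\label{omega}
\hat\om\geq-C(\eta_++1/n)\quad\mbox{if }q\geq\qc,\qquad|\hat\om|\leq C(\eta_++1/n)\quad\mbox{if }q=\qc.
\end{equation}

\begin{lemma}[An accurate frame]\label{L:start}
There exist an early frame, at an arbitrarily large time $n_0$ and with arbitrarily small $a$, that is accurate for all $q$ in a neighbourhood of $\qc$.
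\end{lemma}

\begin{proof}
Let $q=\qc$, and start from the frame of Proposition~\ref{P:approach} with $w=0$. By (\ref{contr}), (\ref{earlylate}) and (\ref{omega}), all its successors exist and are early, and $\eta_+\to0$ along them.

Suppose that $\vt>\eps_K\sigma$ for all but finitely many of these frames. Then by (\ref{contr}) eventually $\hat\vt\leq\frac34\vt$, so $\vt\to0$ and $\sigma\to0$. But the Poincar\'e inequality $q(1-q)\dot u\geq u(1-u)$ gives $\dot u\geq u$, and hence $\|\dot G_n\|_r\geq\frac13\|G_n\|_r\geq c\sqrt a$. This is a contradiction.

So $\vt\leq\eps_K\sigma$ holds for arbitrarily late frames. Once $\eta_+$ is small, this inequality passes to successors, by (\ref{contr}) and Lemma~\ref{L:growth}. By (\ref{ratio}), the frames eventually satisfy the two conditions for accuracy with strict inequality. By continuity, any such frame is accurate for all nearby $q$.
\end{proof}

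For $q\geq\qc$ close to $\qc$, we start from this frame and take successors, at times $n_0<n_1<\cdots$, as long as $a\leq a_*$. For $n_k\leq n<n_{k+1}$, let $a(n),\la(n),I(n),w(n)$, and so on, denote the values along the orbit of the frame at time $n_k$.

If $q=\qc$, then all frames are early, and we set $n_*:=\infty$ and $\Ii:=0$. If $q>\qc$, then not all frames are early, since otherwise $\alpha_{n_k}\to0$. We let $n_*$ be the time of the first frame that is not early, and put $\Ii=\Ii(q):=I(n_*)$. By (\ref{omega}), $\om(n_*)>\om_*$. By (\ref{earlylate}), $a(n)\asymp n^{-2}$ for $n\leq n_*$, and so $\Ii\asymp n_*^{-2}$.

If $n_0$ is large and $a(n_0)$ is small, then (\ref{mu}) gives $\mu_{n_*}(q)\geq\frac12+\om_*/5$, whereas $\mu_n(\qc)\leq\frac12+\om_*/10$ for all $n\geq n_0$. By continuity of each $\mu_n$ at $\qc$, it follows that $n_*\to\infty$ and $\Ii\to0$ as $q\downarrow\qc$.

\begin{lemma}[The early phase]\label{L:early}
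Uniformly for $q\geq\qc$ close to $\qc$ and $n_0\leq n\leq n_*$,
\begin{equation}\label{early}
I(n)=\Ii+O(n^{-3}),\qquad2/\la(n)=n+O(\Ii n^3+\log n),\qquad|w(n)|\asymp n^2.
\end{equation}
Moreover, there exists $0<\kappa<\infty$ such that $\Ii(q)\sim\kappa(q-\qc)$ as $q\downarrow\qc$.
\end{lemma}

\begin{proof}
Over one block, $I$ changes by $O(a^{3/2})$. Summing over the blocks between $n$ and $n_*$ gives the first formula. In one step, $2/\la$ increases by $1+O(|I|/\la^2+\la)$, and at the end of a block it jumps by $O(1)$. This gives the second.

Let $\Ji:=2ax+2\la y$ be the derivative of $I$ in the direction $w$. In one step it changes by $2a^2x$, and by (\ref{jump}) it jumps by $O(a^{3/2}|w|)$ at the end of a block. By Lemma~\ref{L:growth}, $\Ji\asymp a|w|$ at the start of each block. So over one block $\Ji$ changes by a factor $1+O(\sqrt a)$, and
\begin{equation}\label{J}
\Ji(n)=\Ji(m)\big(1+O(1/m)\big)\asymp1\qquad(n_0\leq m\leq n\leq n_*).
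\end{equation}
This proves the third formula. It also shows that at $q=\qc$, the limit $\kappa:=\lim_n\Ji(n)$ exists in $(0,\infty)$. With $\eps_n:=\Ii n^2+n^{-1}\log n$, formula (\ref{mu}) now becomes
\begin{equation}\label{mu2}
\mu_n=\frac12+\frac{\Ii n^2}8\big(1+O(\eps_n)\big)+O\Big(\frac1n\Big),\qquad
\dot\mu_n=\frac{\Ji(n)n^2}8\big(1+O(\eps_n)\big).
\end{equation}

Let $q\downarrow\qc$ and $\qc<q'\leq q$. We claim that $\Ii(q')\leq C\Ii(q)$. This is clear if $m:=n_*(q')$ exceeds $n_*(q)$. Otherwise it follows from
\[
c\leq\mu_m(q')-\tfrac12\leq\mu_m(q)-\tfrac12\leq C\Ii(q)m^2+C/m,
\]
since $m\to\infty$ and $\Ii(q')\asymp m^{-2}$.

Take $n:=\lfloor\Ii(q)^{-2/5}\rfloor$. By the claim, $n\leq n_*(q')$ and $\eps_n\to0$, uniformly in $q'$. For fixed $m$, formulas (\ref{J}) and (\ref{mu2}) give
\[
n^{-2}\dot\mu_n(q')=m^{-2}\dot\mu_m(q')\big(1+O(m^{-1}\log m)+o(1)\big).
\]
The function $\dot\mu_m$ is continuous at $\qc$, and $m^{-2}\dot\mu_m(\qc)\to\kappa/8$. So $\dot\mu_n(q')\sim\kappa n^2/8$, uniformly in $q'$. On the other hand $1/n=o(\Ii(q)n^2)$, so (\ref{mu2}) gives $\mu_n(q)-\mu_n(\qc)\sim\Ii(q)n^2/8$. Integrating over $q'$ completes the proof.
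\end{proof}

\begin{lemma}[The late phase]\label{L:late}
Let $q\downarrow\qc$. A bounded number of blocks after $n_*$ there is a late frame, with $a\asymp\Ii$, and all further frames with $a\leq a_*$ are late. Uniformly over these frames,
\[
|w(n_k)|\asymp\Ii^{-3/2}\sqrt{a(n_k)}.
\]
If $a(n_k)/\Ii\to\infty$, then $n_k\sim2\pi/\sqrt\Ii$.
\end{lemma}

\begin{proof}
While $a\asymp\Ii$, the errors in each block are of relative size $O(\sqrt\Ii)$. So over any bounded number of blocks around $n_*$, the orbit follows the second solution in (\ref{sol}) with $I=\Ii$, with vanishing relative error. Along this solution $\om=2\sin^2(t\sqrt\Ii/2)$, and each block with $\om>\om_*$ advances $t\sqrt\Ii$ by at least a constant. So the frames satisfy $\om>\om_*$ until, after a bounded number of blocks, one of them is late. By Lemmas~\ref{L:block} and~\ref{L:growth}, $|w|$ changes by a bounded factor in each block. Hence $|w|\asymp\Ii^{-1}$ at the first late frame.

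By (\ref{earlylate}), all further frames are late if $a_*$ is small, and the sum of $|\om|+\sqrt a$ over them is bounded. Put $Y:=(y-\la x)/a$. By Lemma~\ref{L:growth}, $Y\asymp|w|/\sqrt a$ at late frames. Along (\ref{ODE}) we have ${\rm d}Y/{\rm d}t=\om x$. So over one block, $Y$ changes by a factor $1+O(|\om|+\sqrt a)$, which is at least $\frac12$ if $\om_*$ and $a_*$ are small. Therefore $Y\asymp\Ii^{-3/2}$ at all late frames.

For the last claim, fix a small $\eps>0$. By (\ref{early}), at time $\lfloor\eps/\sqrt\Ii\rfloor$ the orbit is at the point of the solution (\ref{sol}) with $t\sqrt\Ii=\eps+O(\eps^3)+o(1)$. A number of blocks that is bounded for fixed $\eps$ brings it to a late frame with $a\geq\Ii/\eps^2$. At that point $t\sqrt\Ii=2\pi-O(\eps)$. By (\ref{earlylate}), the remaining blocks have total length $O(\eps/\sqrt\Ii)$. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

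\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{T:crit} and Proposition~\ref{P:bounds}]
By Lemmas~\ref{L:qc} and~\ref{L:mass} and monotonicity, $\alpha_n\to0$ for $q\leq\qc$ and $\alpha_n\to1$ for $q>\qc$. By (\ref{Palpha}), we therefore have $\pA=1-\qc=(1-\pB)^2$. The bounds on $\pA$ follow from Lemma~\ref{L:qc}.

Now let $q=\qc$ and $\rho_n:=G_n-e_{a(n),b(n)}$. By (\ref{inside}), $\|\rho_n\|_{e^{c/n}}\leq C/n^2$. In particular,
\[
G_n[\ell]\leq Cn^{-2}e^{-c\ell/n}\quad\mbox{and}\quad\alpha_n\leq C/n^2.
\]
Write $\rho_{n+1}=\Sh\rho_n+\Xi_n$. We estimate the products in (\ref{Grec}) by using the weighted supremum norm for one factor and $\|\cdot\|_{e^{c/n}}$ for the others. With (\ref{Rbd}), this gives
\[
|\Xi_n[\ell]|\leq Cn^{-4}e^{-c\ell/n}.
\]
When $n+1$ is one of the times $n_k$, the jump (\ref{jump}) adds a term $Cn^{-3}e^{-c\ell/n}$. The $n_k$ grow geometrically, so
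\[
\sup_\ell|\rho_n[\ell]|\leq Ce^{-cn}+C\sum_{n_0\leq m<n}m^{-4}e^{-c(n-m)/m}+C\sum_{n_k\leq n}n_k^{-3}e^{-c(n-n_k)/n_k}\leq Cn^{-3}.
\]
By (\ref{early}) with $\Ii=0$, we conclude that
\[
\alpha_n=G_n(\tfrac12)=\frac{a(n)}{2-b(n)}+O(n^{-3})=\frac2{n^2}+O\Big(\frac{\log n}{n^3}\Big).
\]
The theorem now follows from (\ref{Palpha}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:window}]
Fix $\eps>0$. Let $n\to\infty$ and let $q=q(n)$ satisfy $\eps\leq\alpha_n(q)\leq1-\eps$. Then $q>\qc$ eventually, and $q\to\qc$. We will show that
\begin{equation}\label{goal}
n^2(q-\qc)\to4\pi^2/\kappa\quad\mbox{and}\quad\dot\alpha_n(q)\asymp n^3.
\end{equation}
By (\ref{Palpha}), this proves the theorem with $\gamma^{\rm Ab}=4\pi^2/\kappa$ and $\gamma^{\rm aB}=\gamma^{\rm Ab}/(2-2\pB)$. Small values of $n$ cause no problem, since $P_n$ has a positive continuous derivative on $(0,1)$.

\emph{Step 1: location.} Fix a small $\mathsf a>0$. Let $m$ be the time of the first late frame with $a\geq\mathsf a$, so that $a\asymp\mathsf a$ there. By (\ref{inside}), $\alpha_j\leq C\sqrt{a(j)}$ for $n_0\leq j\leq m$. So $n>m$ if $\mathsf a$ is small in terms of $\eps$.

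At this frame, consider the integers $\ell$ with $0\leq\ell\sqrt a-0.8\log(1/a)\leq1$. The sum of $e_{a,b}[\ell]r^\ell$ over them is at least $ca^{0.9}$, while $\|G_m-e_{a,b}\|_r\leq Ca$. Since $b\geq1+1.4\sqrt a$, one of these $\ell$ satisfies
\[
G_m[\ell]\geq\tfrac12e_{a,b}[\ell]\geq ca^{-0.1}\geq2.
\]
Thus $u_m(\ell)\geq2^{1-\ell}$. By supermultiplicativity and (\ref{double}),
\[
\alpha_{m+j}\geq1-\exp\big(-2^{j/\ell-\ell}\big)\qquad(j\geq0).
\]
Hence $n\leq m+j_0$, where $j_0$ depends only on $\eps$ and $\mathsf a$. Lemmas~\ref{L:early} and~\ref{L:late} now give $n\sim2\pi/\sqrt{\kappa(q-\qc)}$, which is the first part of (\ref{goal}).

\emph{Step 2: the derivative.} Fix a small $\mathsf a'\leq\min\{\mathsf a,j_0^{-2}\}$, and now let $m$ be the time of the first late frame with $a\geq\mathsf a'$. By (\ref{earlylate}), $j:=n-m\leq C/\sqrt a$, with $C$ independent of $\mathsf a'$. The sum of $|w[\ell]|r^\ell$ over $j<\ell\leq j+a^{-1/2}$ is therefore at least $c\|w\|_r$, with $c$ independent of $\mathsf a'$. Also $\|\dot G_m-w\|_r\leq C\sqrt a\,\|w\|_r$. If $\mathsf a'$ is small, then the same sum for $\dot G_m$ is at least $\frac12c\|w\|_r$.

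From now on, constants may depend on $\eps$ and $\mathsf a'$. In particular, $j$ is bounded. By Lemma~\ref{L:late}, $\|\dot G_m\|_r\asymp n^3$. So $\dot\alpha_m\leq Cn^3$, and $|\dot h_m(\ell)|\geq cn^3$ for some $\ell$ with $j<\ell\leq C$. An outcome that is pivotal for an interval of length at least $j+1$ is pivotal for a subinterval of length $j+1$. Hence
\[
cn^3\leq\dot u_m(\ell)+\dot u_m(\ell+1)\leq(2\ell+1)\,\dot u_m(j+1).
\]

It remains to pass from time $m$ to time $n$. By (\ref{Arec}), an outcome that is pivotal for $1\in A_{k+1}$ is pivotal for the point $1$ or $2$ in $A_k$ or $A'_k$. So $\dot\alpha_{k+1}\leq4\dot\alpha_k$, which gives $\dot\alpha_n\leq Cn^3$.

Conversely, suppose that an outcome is pivotal for $[1,\ell+1]$ in $A_k$, and that $A'_k$ misses this interval. Then the outcome is pivotal for $[1,\ell]$ in $A_{k+1}$. By Harris' inequality,
\[
\dot u_{k+1}(\ell)\geq(1-\alpha_k)^{\ell+1}\,\dot u_k(\ell+1).
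\]
Since $1-\alpha_{k+1}\leq2(1-\alpha_k)$, we have $1-\alpha_k\geq2^{-j}\eps$ for $m\leq k\leq n$. Iterating $j$ times gives $\dot\alpha_n\geq c\,\dot u_m(j+1)\geq cn^3$. This completes the proof of (\ref{goal}).
\end{proof}

\end{document}
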